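\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Real}{\mathbf{Re}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\highend}{\mathsf{HighEnd}}
\newcommand{\probe}{\mathsf{Probe}}
\newcommand{\counter}{\mathsf{Counter}}
\newcommand{\lighttrace}{\mathsf{LightTrace}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\noindent\textbf{Proof.}\,}{\hfill$\blacksquare$\par\vspace{3pt}}

\title{Spectrum Estimation in Data Streams in Nearly Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

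\begin{document}
\maketitle

\begin{abstract}
We give a linear sketch of size $k^2\eps^{-2}\log^{O(1)}(k/\eps)$ for
$(1\pm\eps)$-approximating the heavy singular values of a matrix and the error of its
best rank-$k$ approximation, and we prove that size $\Omega(k^2/\eps^2)$ is necessary.
The previous bound for the approximation error was $O(k^2/\eps^4)$ [Li-Lin-Woodruff,
ICLR 2024], which is optimal for sketches of the form $SAT$. Our method also finds all
eigenvalues of a positive semidefinite matrix with bounded entries to within $\eps n$
from $\eps^{-2}\log^{O(1)}(1/\eps)$ entries, which is again nearly optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}
The problem of estimating the spectrum of a matrix presented in a data stream was posed
by Muthukrishnan \cite{Muthu05} and taken up by Andoni and Nguyen \cite{AN13}. It has
since been studied in several forms \cite{LLW24,LNW14,LW16,SW23}. The large singular
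values of a data matrix measure the variance explained by its principal components. The
mass of the remaining ones is the cost of low-rank approximation, and knowing this cost
tells us whether the much larger summary needed to find such an approximation
\cite{CW09} is worth keeping.

In this problem a matrix $A\in\R^{n\times d}$ undergoes additive updates to its
entries, and we are given an integer $k\ge1$ and a number $0<\eps<1/2$. Let
$\sigma_1\ge\sigma_2\ge\ldots$ be the singular values of the final matrix. Its
{\em rank-$k$ residual} is
$$R_k(A)=\sum_{i>k}\sigma_i^2=\min_{\mathrm{rank}(X)\le k}\|A-X\|_F^2 .$$
We want to output $(1\pm\eps)R_k(A)$, as well as $(1\pm\eps)\sigma_i^2$ for each
{\em heavy} singular value, meaning one with $\sigma_i^2\ge R_k(A)/k$. A {\em linear
sketch of size $s$} consists of $s$ random linear measurements of $A$, chosen without
looking at $A$, and a decoder. It is maintained in a stream with $s$ counters.

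The best bounds known to us for these tasks come from {\em bilinear} sketches, which
store $SAT$ for random matrices $S$ and $T$. Each side of $SAT$ must have length about
$k/\eps^2$, so the usual $1/\eps^2$ price of accuracy is paid twice. Li, Lin, and
Woodruff \cite{LLW24} showed that $\Theta(k^2/\eps^4)$ is exactly the size a bilinear
sketch needs for the residual. The size needed by a general linear sketch remained open.

The same squaring appears in sublinear-time algorithms. The eigenvalues of a symmetric
$n\times n$ matrix with entries in $[-1,1]$ can be found to within $\eps n$ from a
random principal submatrix of side about $1/\eps^2$ \cite{BDDMR23,SW25}. Bhattacharjee,
Dexter, Drineas, Musco, and Ray \cite{BDDMR23} asked whether about $1/\eps^2$ entries in
total suffice, a question which was open even for positive semidefinite (PSD) matrices.

\begin{figure}[h]
\begin{center}\begin{small}
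\begin{tabular}{|llll|}
\hline
Paper & Size & Output & Model\\ \hline
\cite{AN13} & $O(k^2\eps^{-4})$ & heavy singular values & bilinear sketch\\ \hline
\cite{AN13} & $O(k^2\eps^{-6})$ & residual & bilinear sketch\\ \hline
\cite{LLW24} & $\Theta(k^2\eps^{-4})$ & residual & bilinear sketch\\ \hline
this work & $\tO(k^2\eps^{-2})$, $\Omega(k^2\eps^{-2})$ & singular values, residual & linear sketch\\ \hline\hline
\cite{BDDMR23} & $O(\eps^{-4})$ & eigenvalues $\pm\,\eps n$ & entries, PSD\\ \hline
\cite{BDDMR23} with \cite{MM17} & $\tO(\eps^{-3})$ & eigenvalues $\pm\,\eps n$ & entries, PSD\\ \hline
this work & $\tO(\eps^{-2})$ & eigenvalues $\pm\,\eps n$ & entries, PSD\\ \hline
\end{tabular}
\end{small}\end{center}
\caption{Measurements or entries used to estimate the spectrum. Factors
$\log^{O(1)}(k/\eps)$ are hidden by $\tO$.}\label{fig:prev}
\end{figure}

\noindent\textbf{Our Contribution: }
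We give a linear sketch of size $\tO(k^2/\eps^2)$ which outputs $(1\pm\eps)R_k(A)$ and,
for every $i$, the value $\sigma_i^2\pm\eps(\sigma_i^2+R_k(A)/k)$
(Theorem~\ref{thm:main}). Any linear sketch for either task has size
$\Omega(k^2/\eps^2)$ (Theorem~\ref{thm:lower}). We also show that $\tO(1/\eps^2)$
non-adaptively chosen entries of a bounded PSD matrix determine all its eigenvalues to
within $\eps n$ (Theorem~\ref{thm:psd}). This answers the PSD case of the question of
\cite{BDDMR23}.

\vspace{.1in}

For example, when $k=1$ we find every $\sigma_i^2$ to within $\eps\|A\|_F^2$ from
$\tO(1/\eps^2)$ counters, about as many as the sketch of \cite{AMS99} uses to estimate
their sum. We do not know whether our logarithmic factors can be removed, and we do not
treat the signs of the eigenvalues of an indefinite matrix.

\subsection{Previous Work}
Figure~\ref{fig:prev} lists the bounds closest to ours. Andoni and Nguyen \cite{AN13}
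showed that the heavy singular values and the residual can be read from the singular
values of $SAT$. The improvement in \cite{LLW24} uses the projection-cost preserving
sketches of \cite{CEMMP15}. Swartworth and Woodruff \cite{SW23} showed that finding the
eigenvalues of a symmetric matrix to within $\eps\|A\|_F$ takes size $\Theta(\eps^{-4})$.
This is consistent with our result, since that task calls for error $\eps^2\|A\|_F^2$ in
the squares of the small eigenvalues.

For entry queries, \cite{BDDMR23} showed that a principal submatrix of side
$O(1/\eps^2)$ suffices in the PSD case, and \cite{SW25} extended this to all bounded
symmetric matrices up to logarithmic factors. In the PSD case one can replace the
submatrix by a Nystr\"om approximation with $\tO(1/\eps)$ columns \cite{MM17}, which
lowers the number of entries to $\tO(\eps^{-3})$.

As for lower bounds, Li and Woodruff \cite{LW16} proved that a linear sketch needs size
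$\Omega(k^2/\eps^2)$ to estimate the {\em largest} singular value of a tall matrix with
$k$ columns. We adapt their $\chi^2$ argument to the smallest singular value, and hence
to the residual.

\subsection{Overview of our approach}
We start from an idea of Kane, Nelson, Porat, and Woodruff \cite{KNPW11}. To estimate
$\sum_i|x_i|^p$ for a vector $x$, they treat the heavy and the light coordinates
separately. Their structure $\highend$ reads a heavy coordinate from hash buckets in
which the noise may be a constant fraction of the signal. The noise is multiplied by
random roots of unity, so its low powers have mean zero. A holomorphic function of the
reading, such as its $p$th power, is therefore almost unbiased. The accuracy $\eps$ comes
from adding up many readings, none of which needs to be accurate.

This suggests replacing one sketch of side $k/\eps^2$ by $1/\eps^2$ sketches of side
about $k$. There are two obstacles. The first is bias. A small sketch replaces
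$K=AA^T$ by an empirical average $\frac1m\sum_l v_lv_l^T$, and nonlinear functions of
this average are biased; for the inverse this is studied in \cite{DLDM21}. Uniform
phases do not help, since here signal and noise cannot be given separate phases. We
instead weight the $l$th term by a {\em tilted} root of unity $\omega_l$, whose mean is
$1/2$ but whose next several moments vanish, and we take a Poisson number of terms.
Every polynomial of low degree in the weighted average is then exactly unbiased. So,
up to a tiny error, is every bounded holomorphic function, including powers of
$Y=K(K+\tau)^{-1}$. It matters that we can handle rational functions, because the largest
singular values may exceed the scale of interest by an arbitrary factor. Unbiased
estimators of the polynomials $\tr(K^j)$ are known \cite{KV17,LNW14}, but their variance
is governed by the largest singular value. Representing a functional by a positive
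measure on the complex plane is also a familiar device in physics \cite{Weingarten02}.

The second obstacle is that an individual eigenvalue is not a holomorphic function of
the matrix when eigenvalues are close together. We therefore do not average eigenvalues.
All the small sketches share one {\em frame} of about $k$ test vectors, and each returns
a nearly unbiased estimate of $Y^q(Y-\theta)$ compressed to that frame. We average these
matrices and count the clearly positive eigenvalues of the result. This gives the number
of eigenvalues of $K$ above a threshold, with no assumption on spectral gaps. The step is
the Rayleigh--Ritz method with a rational filter, as in subspace iteration \cite{HMT11}
and contour integral eigensolvers \cite{SS03}, carried out in a single pass.

To get the residual we also need the light eigenvalues. We estimate the trace of a
bounded rational function of $K$ which is very close to the identity function on the
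light part of the spectrum, and then correct the terms of the $2k$ largest eigenvalues.
As in \cite{KNPW11}, an initial reduction of the dimension removes all dependence on $n$
and $d$ from the number of counters.

\subsection{Notation}
Logarithms are base $2$. We write $\tO(f)$ for $f\cdot\log^{O(1)}(k/\eps)$, and
$c,c_1,c_2,\ldots$ for sufficiently large universal constants. The symbol $\|\cdot\|$
denotes the Euclidean norm of a vector or the operator norm of a matrix. The transpose
$X^T$ involves {\em no} conjugation, even if $X$ is complex. A scalar $\tau$ added to a
matrix stands for $\tau I$. A {\em sign vector} has independent uniform entries in
$\{-1,1\}$. Lists of eigenvalues and singular values are decreasing and padded with
zeros.

\subsection{Organization}
Section~\ref{sec:heavy} estimates the heavy eigenvalues of a second moment matrix, in a
model which covers both of our applications. Section~\ref{sec:light} handles the light
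eigenvalues. Section~\ref{sec:final} derives the two algorithms, and
Section~\ref{sec:lower} proves the lower bound. The proofs of three standard lemmas are
in the appendix.

\section{Estimating the heavy eigenvalues}\label{sec:heavy}
In this section $v$ is a finitely supported random vector in $\R^n$. The matrix
$K=\E[vv^T]$ has rank at most $D$ and eigenvalues $\mu_1\ge\mu_2\ge\ldots$, and we regard
it as an operator on its own range. The algorithm may draw independent samples of $v$,
but it sees them only through measurements of one of two kinds.
\begin{itemize}
\item With {\em exact access}, a measurement is the inner product of two samples.
\item With {\em sketched access}, a measurement is the inner product of a sample with a
vector $h\in\{-1,1\}^n$ chosen by the algorithm.
\end{itemize}
We fix an integer $q\ge\max\{2,\log(2D)\}$. We begin with a definition and four lemmas.

\begin{definition}
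For $L\ge1$, a random vector $u$ is {\em $L$-regular} if
$\E[\|u\|^{2j}uu^T]\preceq j!\,L^jI$ for all integers $j\ge0$. We say $v$ has
{\em profile} $(k,\lambda)$ if $(K+\tau)^{-1/2}v$ is $20k(1+\lambda/\tau)$-regular for
every $\tau>0$.
\end{definition}

If $\|u\|^2\le L$ always and $\E[uu^T]\preceq I$, then $u$ is clearly $L$-regular. Our
other example is the following; its proof is in Section~\ref{sec:app-noise}.

\begin{lemma}\label{lem:signs}
Let $z$ be a sign vector, and let $C$ be a real matrix with $\|C\|\le1$ and
$\|C\|_F^2\le\kappa$, where $\kappa\ge1$. Then $Cz$ is $20\kappa$-regular and
$\E\|Cz\|^4\le3\kappa^2$.
\end{lemma}

A {\em tilted root of unity} is a random variable $\omega$ which equals $e^{i\alpha}$
with probability $(1+\cos\alpha)/(q+2)$, as $\alpha$ ranges over the $q+2$ multiples of
$2\pi/(q+2)$ in $[0,2\pi)$. Writing $\cos\alpha=(e^{i\alpha}+e^{-i\alpha})/2$ and summing
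geometric series gives
\begin{equation}\label{eq:tilt}
\E[\omega]=1/2,\qquad \E[\omega^j]=0\quad\text{for }2\le j\le q .
\end{equation}
Given a finitely supported random vector $u$ and an integer $m$, we define the
{\em tilted noise}
\begin{equation}\label{eq:noise}
N=\frac2m\sum_{l=1}^{\nu}\omega_lu_lu_l^T-\E[uu^T].
\end{equation}
Here $\nu$ is Poisson with mean $m$, the $\omega_l$ are tilted roots of unity, the $u_l$
are copies of $u$, and all of these are independent.

\begin{lemma}\label{lem:meanvalue}
If $f$ is a polynomial of degree at most $q$ in the entries of $N$, then $\E[f(N)]=f(0)$.
\end{lemma}
\begin{proof}
Let $\ell$ be a complex linear functional and put $\xi=(2\omega/m)\,\ell(uu^T)$. By
\eqref{eq:tilt}, we have $m\E[\xi]=\ell(\E[uu^T])$ and $\E[\xi^j]=0$ for $2\le j\le q$.
The generating function of a Poisson sum is then, as $\zeta\to0$,
$$\E\big[e^{\zeta\ell(N)}\big]=\exp\Big(m\,\E\big[e^{\zeta\xi}-1-\zeta\xi\big]\Big)
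=1+O(\zeta^{q+1}).$$
Hence $\E[\ell(N)^j]=0$ for $1\le j\le q$. The $j$th powers of linear functionals span
the homogeneous polynomials of degree $j$.
\end{proof}

The next lemma follows from the matrix Bernstein inequality, and is also proved in
Section~\ref{sec:app-noise}.

\begin{lemma}\label{lem:noise}
Let $u$ be $L$-regular, with values in a space of dimension at most $D$, and let
$m\ge Lq$. Then $(\E\|N\|^q)^{1/q}\le c_1\sqrt{Lq/m}$. The same bound holds for the
matrix $\frac1m\sum_{l=1}^mu_lu_l^T-\E[uu^T]$.
\end{lemma}

Our last lemma is a matrix form of the Taylor expansion argument in \cite{KNPW11}.

\begin{lemma}\label{lem:bias}
Let $F$ be a matrix-valued holomorphic function on the complex matrices of norm less
than $\rho$, with $\|F\|\le2$ there. Let $N$ be a tilted noise with
$\E\|N\|^q\le(\rho/4)^q$. Then $\Pr[\|N\|>\rho/2]\le2^{-q}$, and
$$\big\|\E\big[F(N)\cdot\ind_{\|N\|\le\rho/2}\big]-F(0)\big\|\le4\cdot2^{-q}.$$
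\end{lemma}
\begin{proof}
The first claim is Markov's inequality. For the second, put $r=\|N\|/\rho$ and expand
$F=\sum_jF^{(j)}$ into homogeneous polynomials. Cauchy's estimate for
$\zeta\mapsto F(\zeta N)$ gives $\|F^{(j)}(N)\|\le2r^j$, for every value of $N$. Let
$f=\sum_{j\le q}F^{(j)}$, so that $\E[f(N)]=F(0)$ by Lemma~\ref{lem:meanvalue}. If
$r\le1/2$ then $\|F(N)-f(N)\|\le2r^q$. If $r>1/2$ then
$\|f(N)\|\le2\sum_{j\le q}2^{-j}(2r)^j\le4(2r)^q$. So the quantity to be bounded is at
most $4\,\E[(2r)^q]\le4\cdot2^{-q}$.
\end{proof}

\subsection{The $\probe$ data structure}
A $\probe$ has a parameter $L\ge1$. Put $m=\ceil{c_2Lq^3}$ and $m'=\ceil{c_3mq^3}$. The
$\probe$ is given a {\em frame}, which is a matrix $\Omega$ whose columns are $b\le m$
samples drawn beforehand. It draws a Poisson number $\nu$ with mean $m$, a matrix $V$
whose columns are new samples $v_1,\ldots,v_\nu$, and tilted roots of unity
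$\omega_1,\ldots,\omega_\nu$. Let $W$ be the diagonal matrix with entries $2\omega_l/m$.
The $\probe$ stores
$$\Gamma=[\,\Omega\ \ V\,]^T\,Z\,[\,\Omega\ \ V\,].$$
With exact access, $Z=I$. With sketched access,
$Z=\frac2{m'}\sum_{l=1}^{\nu'}\omega_l'h_lh_l^T$, where $\nu'$ is Poisson with mean $m'$,
the $\omega'_l$ are new tilted roots of unity, and the $h_l$ are sign vectors. In that
case $\Gamma$ is determined by the inner products of the $h_l$ with the columns of
$\Omega$ and $V$.

If $\nu>3m$ or $\nu'>3m'$, the $\probe$ aborts and measures nothing. It therefore makes
$O(mm')=O(L^2q^9)$ measurements. Each of the two events has probability at most
$(e^2/27)^m\le2^{-q}$.

A query is a number $\tau>0$. We name the blocks of $\Gamma$ by subscripts and write
$X=W\Gamma_{VV}$. The output consists of the $b\times b$ matrices
\begin{align*}
M_0&=\tau^{-1}\big(\Gamma_{\Omega\Omega}-\Gamma_{\Omega V}(X+\tau)^{-1}W\Gamma_{V\Omega}\big),\\
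M_j&=\Gamma_{\Omega V}X^{j-1}(X+\tau)^{-j-1}W\Gamma_{V\Omega}\qquad(1\le j\le q+1).
\end{align*}
If the $\probe$ aborted or $X+\tau$ is singular, the outputs are zero. Note that the
measurements do not depend on $\tau$.

\subsection{The output as a holomorphic function of the noise}
Fix $\Omega$ and $\tau$, and set
$$B=(K+\tau)^{1/2},\qquad Y=K(K+\tau)^{-1},\qquad U=B^{-1}\Omega,\qquad\rho=\frac1{20q}.$$
We have $0\preceq Y\preceq I$ and $I-Y=\tau B^{-2}$. Our goal is to show that $M_j$ is a
nearly unbiased estimate of $U^TY^jU$.

There are two sources of noise. The first is the tilted noise $N$ of the vectors
$u_l=B^{-1}v_l$, which satisfies $VWV^T=B(Y+N)B$. The second is $N'=P(Z-I)P$, where $P$
is the orthogonal projection onto the span of the columns of $\Omega$ and $V$. With exact
access $N'=0$. With sketched access, once $V$ is fixed, $N'$ is the tilted noise of the
vectors $Ph_l$. For the analysis, we draw all of these variables even when the $\probe$
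aborts.

For complex matrices $N,N'$ of norm less than $\rho$, define
$$G=I+N+(I-Y)^{1/2}\big((I+N')^{-1}-I\big)(I-Y)^{1/2},\qquad
F_j(N,N')=\big(G^{-1}(Y+N)\big)^jG^{-1}.$$

\begin{lemma}\label{lem:form}
For $0\le j\le q+1$, the function $F_j$ is holomorphic and has norm at most $2$ on this
domain, and $F_j(0,0)=Y^j$. If the $\probe$ does not abort and both noise matrices have
norm less than $\rho$, then $M_j=U^TF_j(N,N')U$.
\end{lemma}
\begin{proof}
We have $\|G-I\|\le\rho+\rho/(1-\rho)\le3\rho$. Hence $G$ is invertible, and
$$\|F_j\|\le\Big(\frac{1+\rho}{1-3\rho}\Big)^{q+2}\le e^{5\rho(q+2)}<2 .$$
Also $G=I$ at the origin. This proves the first sentence.

Put $\tilde K=VWV^T$ and $Z'=I+N'$. The matrix $\Gamma$ is unchanged when $Z$ is replaced
by $Z'$. Since $I-Y=\tau B^{-2}$,
$$\tilde K+\tau Z'^{-1}=B\big(Y+N+(I-Y)^{1/2}Z'^{-1}(I-Y)^{1/2}\big)B=BGB .$$
So $\tilde KZ'+\tau$ is invertible, and $Z'(\tilde KZ'+\tau)^{-1}=B^{-1}G^{-1}B^{-1}$.
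For $f_j(x)=x^j(x+\tau)^{-j-1}$, multiplying out gives
$$\Omega^TZ'f_j(\tilde KZ')\,\Omega
=\Omega^T\big(B^{-1}G^{-1}B^{-1}\tilde K\big)^jB^{-1}G^{-1}B^{-1}\Omega=U^TF_j(N,N')U .$$
It remains to identify the left side with $M_j$. The matrices $\tilde KZ'=V(WV^TZ')$ and
$X=(WV^TZ')V$ have the same nonzero eigenvalues, so $X+\tau$ is invertible. For any
rational function $g$ whose only pole is $-\tau$, we have
$\tilde KZ'\,g(\tilde KZ')=V\,g(X)\,WV^TZ'$. For $j\ge1$ we use this with
$g(x)=f_j(x)/x$. For $j=0$ we use it with $g(x)=1/(x+\tau)$, since
$f_0(x)=(1-xg(x))/\tau$.
\end{proof}

We now define two events.

\vspace{.1in}
\noindent{\bf Event $\mathcal{E}$}. We have $\nu\le3m$ and $\|N\|\le\rho/2$.

\vspace{.1in}
\noindent{\bf Event $\mathcal{F}$}. We have $\|N'\|\le\rho/2$.
\vspace{.1in}

\noindent Let $\hat F_j$ equal $F_j(N,N')$ if both events occur, and $0$ otherwise. This
is a symmetric matrix, since $N$, $N'$ and $Y$ are symmetric.

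\begin{theorem}\label{thm:probe}
Suppose $B^{-1}v$ is $L$-regular, and fix the frame. For $0\le j\le q+1$ we have
$\|\hat F_j\|\le2$ and $\|\E[\hat F_j]-Y^j\|\le10\cdot2^{-q}$. With probability at least
$1-4\cdot2^{-q}$, we have $M_j=U^T\hat F_jU$ for all these $j$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:noise} and the choice of $m$, we have $\E\|N\|^q\le(\rho/4)^q$.
Condition on values of $V$ and $W$ for which $\mathcal E$ occurs. Then $P$ has rank at
most $4m$, so $Ph$ is $80m$-regular by Lemma~\ref{lem:signs}. By Lemma~\ref{lem:noise}
and the choice of $m'$, we get $\E\|N'\|^q\le(\rho/4)^q$. Lemma~\ref{lem:bias}, applied
to $F_j(N,\cdot)$, shows that the conditional mean of $\hat F_j$ is within $4\cdot2^{-q}$
of $F_j(N,0)$. With exact access this is trivial.

Thus $\E[\hat F_j]$ is within $4\cdot2^{-q}$ of $\E[F_j(N,0)\ind_{\mathcal E}]$. Dropping
the condition $\nu\le3m$ from $\mathcal E$ changes this by at most $2\cdot2^{-q}$.
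Lemma~\ref{lem:bias}, applied to $F_j(\cdot,0)$, shows that the result is within
$4\cdot2^{-q}$ of $Y^j$.

The norm bound is from Lemma~\ref{lem:form}. The last claim follows from that lemma and a
union bound over the conditions on $\nu$, $\nu'$, $N$ and $N'$.
\end{proof}

\subsection{The $\counter$ data structure}
We now average many probes with a common frame. Given $k$ and $0<\eps,\delta<1/2$, set
$q=\ceil{c_4\log(kD/(\eps\delta))}$. The structure $\counter$ has levels
$a=0,1,\ldots,\ceil{\log(1/\eps)}$. Level $a$ has parameters
$$L_a=40kq2^a,\qquad\eps_a=2^{a-1}\eps\le1 .$$
It draws one frame with $b=m$ columns, and then $\ceil{c_5q^3/\eps_a^2}$ independent
probes with parameter $L_a$ on this frame. Since $L_a/\eps_a=80kq/\eps$ at every level,
the total number of measurements is $O(k^2\eps^{-2}q^{15})$.

A query consists of $\lambda\ge0$ and a threshold $t>0$ with $t\ge\eps\lambda$. Let $a$
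be the least level with $t\ge2^{-a}\lambda$, and put
$$\tau=\frac tq,\qquad\theta=\frac q{q+1},\qquad\eta=\frac{\eps_a}{4q}.$$
Let $\hat M$ be the average of $\Real[M_{q+1}-\theta M_q]/b$ over the probes of level
$a$. The output $\hat n(t)$ is the number of eigenvalues of $\hat M$ that exceed
$\eta/50$.

\begin{theorem}\label{thm:count}
Suppose $v$ has profile $(k,\lambda)$. For each fixed query $(\lambda,t)$, with
probability at least $1-\delta$,
$$\#\{i:\mu_i\ge t+\eps(t+\lambda)\}\ \le\ \hat n(t)\ \le\ \#\{i:\mu_i>t\}.$$
\end{theorem}
\begin{proof}
The choice of $a$ gives $20k(1+\lambda/\tau)\le L_a$, so $B^{-1}v$ is $L_a$-regular. It
also gives $\eps_at\le\eps(t+\lambda)$. By Lemma~\ref{lem:noise} and Markov's inequality,
with probability at least $1-2^{-q}$ the frame satisfies
\begin{equation}\label{eq:frame}
\|UU^T/b-Y\|\le1/4 .
\end{equation}
Fix such a frame, and note that $\|U\|^2/b\le5/4$. Let $\varphi(y)=y^q(y-\theta)$ and
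$M=U^T\varphi(Y)U/b$.

We first show that $\hat M$ is close to $M$. The matrices
$\Real[U^T(\hat F_{q+1}-\theta\hat F_q)U]/b$ belonging to the different probes are
independent, real and symmetric. By Theorem~\ref{thm:probe}, they have norm at most $5$,
and their mean is within $25\cdot2^{-q}\le\eta/100$ of $M$. We use the matrix Hoeffding
inequality \cite[Theorem 1.3]{Tropp12}: the average of $r$ independent centered symmetric
$b\times b$ matrices of norm at most $10$ has norm at least $s$ with probability at most
$2b\,e^{-rs^2/800}$. For $s=\eta/100$ and our number of probes, this is at most $2^{-q}$.
The average equals $\hat M$ unless the last claim of Theorem~\ref{thm:probe} fails for
some probe. By the choice of $q$, all the failure probabilities sum to at most $\delta$.
So we may assume
$$\|\hat M-M\|\le\eta/50 .$$

The eigenvalues of $Y$ are $y_i=\mu_i/(\mu_i+\tau)$, and $y_i>\theta$ exactly when
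$\mu_i>t$. The matrix $M$ has no more positive eigenvalues than $\varphi(Y)$ has. This
gives the upper bound on $\hat n(t)$.

For the lower bound, let $\mathcal H$ be the span of the eigenvectors with $y_i>1/2$, and
let $\mathcal H_+\subseteq\mathcal H$ be the span of those with $\mu_i\ge(1+\eps_a)t$.
For the latter,
$$y_i-\theta\ge\frac{q\eps_a}{(2q+1)(q+1)}\ge\eta,\qquad\text{so}\qquad
\varphi(y_i)\ge\theta^q\eta\ge\eta/e .$$
Let $\Pi$ be the projection onto $\mathcal H$. By \eqref{eq:frame},
$\Pi UU^T\Pi/b\succeq\Pi/4$. Hence $\Pi U/\sqrt b$ has a right inverse on $\mathcal H$ of
norm at most $2$. Let $x$ be the image of some $w\in\mathcal H_+$ under this inverse.
Then $\|w\|\ge\|x\|/2$, and $Ux/\sqrt b=w+w'$ with $w'\perp\mathcal H$ and
$\|w'\|^2\le\frac54\|x\|^2$. As $|\varphi|\le2^{-q}$ on $[0,1/2]$,
$$x^TMx=w^T\varphi(Y)w+w'^T\varphi(Y)w'
\ge\Big(\frac\eta{4e}-\frac54\cdot2^{-q}\Big)\|x\|^2\ge\frac\eta{12}\|x\|^2 .$$
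These vectors $x$ form a space of dimension $\dim\mathcal H_+$. So $\hat M$ has at least
that many eigenvalues of size at least $\eta/12-\eta/50>\eta/50$.
\end{proof}

Rough upper bounds on the eigenvalues tell us which thresholds to try.

\begin{theorem}\label{thm:heavy}
Suppose $v$ has profile $(k,\lambda)$. Suppose that after the measurements we are given
$\lambda$ and numbers $\beta_1,\ldots,\beta_D$, independent of the measurements, with
$\max\{\mu_i,\lambda\}\le\beta_i\le4(\mu_i+\lambda)$. Then
$k^2\eps^{-2}\log^{O(1)}(kD/\eps)$ non-adaptive measurements suffice to find, with
probability at least $99/100$, numbers $\hat\mu_i\ge0$ such that for all $i$
$$\mu_i-5\eps(\mu_i+\lambda)\le\hat\mu_i\le\mu_i .$$
\end{theorem}
\begin{proof}
Let $\mathcal T$ consist of the positive numbers $l\eps\beta_i$ with $i\le D$ and integer
$l\le1/\eps$. Run $\counter$ with $\delta=\eps/(100D)$, and assume it succeeds for all
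$t\in\mathcal T$. Let $\hat\mu_i$ be the largest $t\in\mathcal T$ with $\hat n(t)\ge i$,
or $0$ if there is none. The upper bound is immediate from Theorem~\ref{thm:count}.

For the lower bound we may assume $\mu_i>5\eps(\mu_i+\lambda)$. Let $t$ be the largest
multiple of $\eps\beta_i$ which is at most $\mu_i-\eps(\mu_i+\lambda)$. Then
$t\ge\mu_i-5\eps(\mu_i+\lambda)>0$ and $t\le\beta_i$, so $t\in\mathcal T$. Since
$t+\eps(t+\lambda)\le\mu_i$, we have $\hat n(t)\ge i$.
\end{proof}

\section{Estimating the contribution from light eigenvalues}\label{sec:light}
From now on, samples from a matrix $A$ are the vectors $v=Az$ with $z$ a sign vector.
Then $K=AA^T$, and a measurement $h^TAz$ under sketched access is a linear function of
$A$. If $R_k(A)\le k\lambda$, then for every $\tau>0$
\begin{equation}\label{eq:profile}
\|(K+\tau)^{-1/2}A\|_F^2=\sum_i\frac{\mu_i}{\mu_i+\tau}\le k\Big(1+\frac\lambda\tau\Big).
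\end{equation}
By Lemma~\ref{lem:signs}, it follows that $v$ has profile $(k,\lambda)$.

For $\lambda>0$, put $p=\ceil{\log(1/\eps)}$ and
$$y(x)=\frac x{x+\lambda},\qquad\psi(x)=\lambda\sum_{j=1}^py(x)^j=x\big(1-y(x)^p\big).$$
Thus $\psi(x)=(1\pm\eps)x$ for $0\le x\le\lambda$, while $\psi(x)\le p\lambda$ for all
$x\ge0$.

\begin{theorem}\label{thm:light}
There is a linear sketch $\lighttrace$ of size $k^2\eps^{-2}\log^{O(1)}(kD/\eps)$ with
the following property. Let $A$ have rank at most $D$, and fix $\lambda>0$ with
$R_k(A)\le k\lambda$. Given the sketch and $\lambda$, we can output
$\tr\,\psi(K)\pm\eps k\lambda$ with probability at least $99/100$.
\end{theorem}
\begin{proof}
Take $q=\ceil{c_4\log(kD/\eps)}$ and $\ceil{cp^2/\eps^2}$ independent probes with
$L=40k$. Each probe has its own frame, consisting of a single sample. We query with
$\tau=\lambda$ and output the average of $\lambda\sum_{j=0}^{p-1}\Real[M_j]$.

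By Theorem~\ref{thm:probe} and a union bound, with probability at least $199/200$ every
probe returns $\xi=\lambda\sum_{j<p}\Real[u^T\hat F_ju]$, where $u=B^{-1}v$ comes from
its frame. We have $\E[u^TY^ju]=\tr(Y^{j+1})$, and $\E\|u\|^2\le2k$ by
\eqref{eq:profile}. Conditioning first on $u$, we get
$$|\E[\xi]-\tr\,\psi(K)|\le20pk\lambda\,2^{-q}\le\eps k\lambda/2 .$$
Also $|\xi|\le2p\lambda\|u\|^2$, so $\E[\xi^2]\le48p^2k^2\lambda^2$ by
Lemma~\ref{lem:signs}. Chebyshev's inequality finishes the proof.
\end{proof}

\section{Assembling the final algorithms}\label{sec:final}
Two things are still missing. The bounds above depend on the rank $D$, and the decoder
needs rough values of the residual and the eigenvalues. The following lemma supplies
both. It is essentially in \cite{CEMMP15,CNW16}, and we include a proof in
Section~\ref{sec:app-reduce}.

\begin{lemma}\label{lem:reduce}
Let $0<\gamma<1/2$, and let $T$ have $D\ge c_6k/\gamma^2$ columns and independent uniform
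entries $\pm1/\sqrt D$. For any $A$, with probability at least $99/100$ we have
$R_k(AT)=(1\pm\gamma)R_k(A)$ and, for all $i$,
$$|\sigma_i(AT)^2-\sigma_i(A)^2|\le\gamma\big(\sigma_i(A)^2+R_k(A)/k\big).$$
\end{lemma}

We now describe the sketch. Choose $T$ as in Lemma~\ref{lem:reduce} with $\gamma=\eps$,
and let $A'=AT$. This matrix has rank at most $D=O(k/\eps^2)$. We never store it, but a
linear measurement of $A'$ is a linear measurement of $A$. Write $\mu_i=\sigma_i(A')^2$
and $R=R_k(A')$. We keep three independent sketches of $A'$.
\begin{enumerate}
\item An $O(k)\times O(k)$ matrix $C$, obtained by applying Lemma~\ref{lem:reduce} with
$\gamma=1/50$ to both sides of $A'$.
\item The sketch of Theorem~\ref{thm:heavy}, with accuracy $\eps'=\eps/p^2$.
\item The sketch $\lighttrace$.
\end{enumerate}
Their total size is $\tO(k^2/\eps^2)$. The decoder sets
$$\lambda=1.1\,R_k(C)/k,\qquad\beta_i=2\big(\sigma_i(C)^2+\lambda\big),$$
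and obtains the $\hat\mu_i$ from Theorem~\ref{thm:heavy}. If $\lambda=0$ it sets
$\hat R=0$. Otherwise it obtains an estimate $\Psi$ from $\lighttrace$ and sets
$$\hat R=\Psi-\sum_{i\le k}\psi(\hat\mu_i)+\sum_{k<i\le2k}\big(\hat\mu_i-\psi(\hat\mu_i)\big).$$

\noindent{\bf Event $\mathcal{A}$}. All three applications of Lemma~\ref{lem:reduce}
succeed.

\vspace{.1in}
\noindent{\bf Event $\mathcal{B}$}. The estimates $\hat\mu_i$, and $\Psi$ if it is used,
meet the guarantees of Theorems~\ref{thm:heavy} and~\ref{thm:light}.
\vspace{.1in}

Suppose $\mathcal A$ occurs. Then $R_k(C)=(1\pm0.05)R$ and
$|\sigma_i(C)^2-\mu_i|\le0.05(\mu_i+R/k)$. Hence $R\le k\lambda\le2R$, and the $\beta_i$
satisfy the hypothesis of Theorem~\ref{thm:heavy}. So $\mathcal A$ and $\mathcal B$ occur
together with probability at least $9/10$.

\begin{lemma}\label{lem:residual}
If $\mathcal A$ and $\mathcal B$ occur, then $|\hat R-R|=O(\eps)R$.
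\end{lemma}
\begin{proof}
If $\lambda=0$ then $R=0=\hat R$. Otherwise we start from the identity
$$R=\sum_i\psi(\mu_i)-\sum_{i\le k}\psi(\mu_i)+\sum_{i>k}\big(\mu_i-\psi(\mu_i)\big).$$
The first sum is within $\eps k\lambda$ of $\Psi$. For $i>2k$ we have
$\mu_i\le R/k\le\lambda$, so these indices contribute at most $\eps R$ to the last sum.
For every $i$,
$$|y(\hat\mu_i)-y(\mu_i)|
=\frac{\lambda\,|\hat\mu_i-\mu_i|}{(\mu_i+\lambda)(\hat\mu_i+\lambda)}\le5\eps' ,$$
and therefore $|\psi(\hat\mu_i)-\psi(\mu_i)|\le5\eps'p^2\lambda=5\eps\lambda$. Finally
$\sum_{k<i\le2k}|\hat\mu_i-\mu_i|\le5\eps'(R+k\lambda)$. As $k\lambda\le2R$, the errors
add up to $O(\eps)R$.
\end{proof}

On $\mathcal A$, the values $\mu_i$ and $R$ approximate those of $A$ as in
Lemma~\ref{lem:reduce}. Dividing $\eps$ by a constant, we obtain our main theorem.

\begin{theorem}\label{thm:main}
For all $k\ge1$ and $0<\eps<1/2$, there is a linear sketch of size
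$k^2\eps^{-2}\log^{O(1)}(k/\eps)$ with the following property. For any
$A\in\R^{n\times d}$, with probability at least $9/10$ the decoder outputs
$(1\pm\eps)R_k(A)$ and, for all $i$, the value $\sigma_i^2\pm\eps(\sigma_i^2+R_k(A)/k)$.
\end{theorem}

\begin{remark}\textup{
Up to a known factor, each measurement is $h^TATz$, where $h$, $T$ and $z$ have entries
$\pm1$. The decoder does not use these signs. If two of the three families of signs are
fixed, the counters can be computed while reading the third family once, coordinate by
coordinate. So Indyk's argument \cite{Indyk06} lets us draw each family in turn from
Nisan's generator \cite{Nisan92}. For integer matrices with polynomially bounded entries,
the memory kept during the stream is then $k^2\eps^{-2}\log^{O(1)}(nd/\eps)$ bits.
}\end{remark}

The algorithm for entry queries uses exact access and needs no rough estimates.

\begin{theorem}\label{thm:psd}
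Let $A$ be an $n\times n$ PSD matrix with entries in $[-1,1]$. There is an algorithm
which reads $\eps^{-2}\log^{O(1)}(1/\eps)$ entries of $A$, chosen non-adaptively, and
with probability at least $9/10$ outputs all eigenvalues of $A$ to within $\eps n$.
\end{theorem}
\begin{proof}
Write $A_{ij}=x_i^Tx_j$ with $\|x_i\|\le1$. The matrix $K_0=\frac1n\sum_ix_ix_i^T$ has
the same nonzero eigenvalues as $A/n$. Choose $D=\ceil{100/\eps^2}$ indices independently
and uniformly. Let $v$ be $x_i$ for a uniformly random $i$ from this list, and let
$K=\E[vv^T]$. Over the choice of the list, $\E\|K-K_0\|_F^2\le1/D$. So
$\|K-K_0\|\le\eps$ with probability at least $99/100$.

Since $\|(K+\tau)^{-1/2}v\|^2\le1/\tau$, the vector $v$ has profile $(1,1)$. The inner
product of two samples is an entry of $A$. Theorem~\ref{thm:heavy} with
$k=\lambda=\beta_i=1$ now gives every eigenvalue of $K$ to within $10\eps$. We multiply
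by $n$ and divide $\eps$ by a constant.
\end{proof}

For $n\ge c/\eps^2$, any algorithm for this task needs $\Omega(1/\eps^2)$ entries.
Indeed, for $A=ww^T$ with $w\in\{0,1\}^n$, the top eigenvalue is the number of ones in
$w$, and an entry reveals at most two coordinates of $w$.

\section{A matching lower bound}\label{sec:lower}
If $A$ has $d=k+1$ columns then $R_k(A)=\sigma_d^2$. Either output of
Theorem~\ref{thm:main} then gives $(1\pm2\eps)\sigma_d^2$, so the next theorem applies to
both. It counts real measurements, as do the lower bounds of \cite{LLW24,LW16}.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1/40$ and $n\ge16d/\eps^2$. A linear sketch which, for every
$A\in\R^{n\times d}$, outputs $(1\pm2\eps)\sigma_d^2$ with probability at least $2/3$ has
size $\Omega(d^2/\eps^2)$.
\end{theorem}
\begin{proof}
Put $\gamma=20\eps$. Under $\mathcal D_0$, the rows of $A$ are independent $N(0,I)$
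vectors. Under $\mathcal D_1$, we choose a uniform unit vector $w\in\R^d$, and the rows
are independent $N(0,I-\gamma ww^T)$ vectors.

We use the Gaussian bounds of \cite[Theorem II.13]{DS01}. Under $\mathcal D_0$, with
probability at least $1-e^{-9/2}$, we have $\sigma_d\ge\sqrt n-\sqrt d-3$ and hence
$\sigma_d^2\ge(1-2\eps)n$. Under $\mathcal D_1$, with the same probability,
$\sigma_d^2\le\|Aw\|^2\le(1-\gamma)(\sqrt n+3)^2\le(1-17\eps)n$. So the output
distinguishes the two distributions with advantage more than $0.3$. By averaging, this
remains true for some fixed measurement matrix $\Phi\in\R^{s\times nd}$, and we may take
its rows to be orthonormal. We show that this is impossible if
$s\le10^{-4}d^2/\gamma^2$.

Under $\mathcal D_0$ the sketch is $N(0,I)$. Under $\mathcal D_1$ and given $w$, it is
$N(0,I-\gamma Q_w)$, where $Q_w=\Phi(I_n\otimes ww^T)\Phi^T$. We have
$0\preceq Q_w\preceq I$ and $\E_w[\tr\,Q_w]=s/d$.

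\vspace{.1in}
\noindent{\bf Event $\mathcal{G}$}. We have $\tr\,Q_w\le100s/d$.
\vspace{.1in}

\noindent This event has probability at least $0.99$. Let $\chi^2$ be the divergence of
the law of the sketch under $\mathcal D_1$, conditioned on $\mathcal G$, from $N(0,I)$.
For independent $w,w'$, each conditioned on $\mathcal G$, a Gaussian integral gives
$$1+\chi^2=\E\big[\det(I-\gamma^2Q_wQ_{w'})^{-1/2}\big]
\le\E\big[\exp\big(\gamma^2\,\tr(Q_wQ_{w'})\big)\big].$$
The inequality holds because the eigenvalues of $\gamma^2Q_wQ_{w'}$ lie in $[0,1/4]$.

Fix $w'$. Then $\tr(Q_wQ_{w'})=w^THw$ for a PSD matrix $H$ with
$\tr\,H=\tr\,Q_{w'}\le100s/d$. For an unconditioned $w$, convexity and the bound
$\E[w_1^{2j}]\le(2j-1)!!/d^j$ give
$$\E\big[e^{\gamma^2w^THw}\big]\le\E\big[e^{\gamma^2(\tr H)w_1^2}\big]
\le\big(1-2\gamma^2\,\tr(H)/d\big)^{-1/2}\le0.98^{-1/2}.$$
Conditioning $w$ on $\mathcal G$ costs a factor of at most $1/0.99$. Thus
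$\chi^2\le0.021$, and the total variation distance between the two laws of the sketch is
at most $0.01+\frac12\sqrt{0.021}<0.1$. This is a contradiction.
\end{proof}

\appendix
\section{Appendix}
\subsection{Proofs of Lemmas~\ref{lem:signs} and~\ref{lem:noise}}\label{sec:app-noise}
We first prove Lemma~\ref{lem:signs}.

\vspace{.05in}
\begin{proof}
Let $u=Cz$. We apply Khintchine's inequality to each coordinate of $u$, and then
Minkowski's inequality. This gives $\E\|u\|^{2j}\le(2j\kappa)^j$ for $j\ge1$, and
$\E\|u\|^4\le3\kappa^2$. For a unit vector $x$ we have $\E(x^Tu)^2\le1$ and
$\E(x^Tu)^4\le3$. By Cauchy--Schwarz and $j^j\le e^jj!$, for $j\ge1$,
$$\E\big[\|u\|^{2j}(x^Tu)^2\big]\le\sqrt3\,(4j\kappa)^j\le j!\,(20\kappa)^j .$$
\end{proof}

For Lemma~\ref{lem:noise} we use the following inequality.

\begin{theorem}[{\cite[Theorem 6.2]{Tropp12}}]\label{thm:bernstein}
Let $X_1,\ldots,X_\nu$ be independent symmetric $D\times D$ matrices with mean zero, and
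suppose $\E[X_l^j]\preceq\frac{j!}2L^{j-1}I$ for all $j\ge2$. Then the largest eigenvalue
of $\sum_lX_l$ is at least $s$ with probability at most
$D\exp\big(-s^2/(2\nu L+2Ls)\big)$.
\end{theorem}

\begin{proof}(Lemma~\ref{lem:noise})
Write $\|\cdot\|_q$ for the $L^q$ norm of the operator norm. Fix $\nu$. Let $a_l$ be
independent copies of a variable in $[-1,1]$, independent of the $u_l$, and let $s_l$ be
independent signs. By symmetrization,
$$\Big\|\sum_{l\le\nu}\big(a_lu_lu_l^T-\E[a_lu_lu_l^T]\big)\Big\|_q
\le2\Big\|\sum_{l\le\nu}s_la_lu_lu_l^T\Big\|_q .$$
By regularity, the matrices $X_l=s_la_lu_lu_l^T$ satisfy
$\E[X_l^j]\preceq(j-1)!\,L^{j-1}I$. So Theorem~\ref{thm:bernstein} applies to them and to
their negatives. Integrating the tail bound and using $q\ge\log(2D)$, the right side is
$O(\sqrt{\nu Lq}+Lq)$. Taking $\nu=m$ and $a_l=1$ proves the second claim of the lemma.

For the first claim, take $a_l$ to be the real part of $\omega_l$, and then its imaginary
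part. Given $\nu$, this shows that $N$ is within $O((\sqrt{\nu Lq}+Lq)/m)$ of
$(\nu/m-1)\E[uu^T]$ in $L^q$. Since $m\ge q$, the Poisson variable satisfies
$\|\nu-m\|_q=O(\sqrt{mq})$ and $\|\sqrt\nu\|_q=O(\sqrt m)$. The claim follows because
$\|\E[uu^T]\|\le1$ and $q\le Lq\le m$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduce}}\label{sec:app-reduce}
We use the following special case of the main theorem of \cite{CNW16}. If $\|C\|\le1$,
$\|C\|_F^2\le2k$, and $T$ is a scaled sign matrix with $D\ge ck/\gamma^2$ columns, then
$\|C(TT^T-I)C^T\|\le\gamma/5$ with probability at least $199/200$.

\vspace{.05in}
\begin{proof}
Put $K=AA^T$, $K'=ATT^TA^T$, $R=R_k(A)$ and $\lambda=R/k$. We apply the above to
$C=(K+\lambda)^{-1/2}A$, using the pseudoinverse if $\lambda=0$. This gives
\begin{equation}\label{eq:ridge}
-\tfrac\gamma5(K+\lambda)\preceq K'-K\preceq\tfrac\gamma5(K+\lambda).
\end{equation}
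The claim about singular values follows from the monotonicity of eigenvalues.

For an orthogonal projection $Q$ of rank at most $k$, let $e(Q)=\tr(K(I-Q))$ and
$e'(Q)=\tr(K'(I-Q))$. The minima of $e$ and $e'$ are $R$ and $R_k(AT)$. Let $Q^*$
minimize $e$. The variable $e'(Q^*)=\|(I-Q^*)AT\|_F^2$ has mean $R$ and variance at most
$2R^2/D$. So $|e'(Q^*)-R|\le\gamma R/5$ with probability at least $199/200$.

Now take any $Q$, and let $\bar Q$ project onto the sum of the ranges of $Q$ and $Q^*$.
Then
$$I-Q=(I-Q^*)+(\bar Q-Q)-(\bar Q-Q^*).$$
The last two terms are projections of rank at most $k$, dominated by $I-Q$ and $I-Q^*$
respectively. By \eqref{eq:ridge}, their inner products with $K'-K$ have absolute value
at most $\frac\gamma5(e(Q)+R)$ and $\frac\gamma5\cdot2R$. Hence
$|e'(Q)-e(Q)|\le\frac\gamma5(e(Q)+4R)\le\gamma\,e(Q)$. Minimizing over $Q$ proves the
claim about the residual.
\end{proof}

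\end{document}
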